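# An exact criterion for initial semantics of reduction rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens proved that a simply-typed binding signature with reduction rules has an initial model when the rules have *elementary* codomains. We determine exactly which codomains can be allowed. We call them *separated*, and prove that separation is necessary and sufficient for every satisfiable specification that uses the codomain, together with ordinary equations and reductions, to have a finitary initial model. This model need not be a quotient of the syntax. The existence theorem also covers infinitary constructors, proof-relevant inference rules, equations between derivations, and equations between terms or types that are conditional on derivations. The domains of rules are arbitrary, and morphisms may change the set of types.

## 1. Introduction

### Previous results

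In Ahrens' framework [1], a model of a signature $(S,\Sigma)$ has a set of types, preordered sets of terms, and a substitution operation. Morphisms are translations, which may change the types. A rule is an inequation $\alpha\le\gamma:U\to V$ between morphisms of modules. The main theorem of [1] gives an initial model when each codomain $V$ is *elementary*, that is, a finite product of modules of terms in extended contexts. Its conclusion asks for a version in which reductions form graphs or categories.

The strongest later results in this line that I know are the following.

* Ahrens, A. Hirschowitz, Lafont and Maggesi treat untyped monads. They obtain initial models for quotients of binding signatures [2]. They also obtain them for equations whose codomain is a module $\Theta^{(n)}$ of terms with $n$ extra variables and whose domain preserves pointwise surjections [3, Theorem 32].
* The same authors add conditional, proof-relevant reduction rules with finitely many premises [4, Theorem 5.10]. The setting is untyped, and there are no equations between reductions.
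* A. Hirschowitz, T. Hirschowitz and Lafont [5] treat finitary typed transition monads over fixed sets of types. They note that their recursion principle is weaker than one could expect.

In other frameworks, Fiore and Hur [6] treat typed second-order equations, and T. Hirschowitz [7] treats reductions modulo permutation equivalence. Change of types for pure syntax is revisited in [8]. These works give sufficient conditions for initiality. I know of no earlier necessary and sufficient condition.

### What is new

**Theorem A** identifies the largest class of codomains that can be used alongside ordinary equations and reductions. The class contains codomains whose rules force new terms into existence (Example 1). The quotient constructions of [1–3] cannot handle these.

**Theorem B** is an existence theorem for that whole class. It contains the main theorem of [1], the cited existence theorems of [2, 3], and that of [4] over the signatures of [2, 3]. In addition, it:

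* removes the hypothesis on domains from [3];
* allows equations between types and between derivations;
* allows infinitely many premises, and rules that feed derivations back into terms;
* gives the category-valued version asked for in [1], with strict, type-changing morphisms.

We do not treat pseudo-morphisms, and we do not claim to subsume the state functors of [5] or general signatures with strength [9].

### Method

The outline is that of Freyd's initial object theorem, and the difficulty is the solution set. Rules are given by arbitrary functors and contexts have arbitrary size, so the existence theorems for locally presentable categories [10] do not apply directly. Indeed, rules can define a class of models that is closed under limits and has no initial object (Example 3).

We obtain the solution set by adapting the classical link between epimorphisms and implicit definitions (Isbell [11], Bacsich [12]). Defining a relation by quantifying over all models is taken from [1]. Building derivation trees over the initial language is taken from [4].

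## 2. Definitions and statements

We use the axiom of choice and a Grothendieck universe. "Set" means small set, and classes may be large. Fix an infinite regular cardinal $\kappa$. The setting of [1] is $\kappa=\aleph_0$.

### Models

A *$T$-context* is a set $X$ of variables with a typing map $X\to T$. A *renaming* is a type-preserving map of contexts. For $g:T\to T'$, the context $gX$ is the same set retyped along $g$. A subset $W\subseteq T$ is a context through its inclusion, and $g[W]$ denotes its image in $T'$.

A context is *short* if its underlying set is an ordinal less than $\kappa$. The letters $\Gamma,\Delta$ denote short contexts, and $\Gamma+\Delta$ is identified with their concatenation.

A *signature* $(S,\Sigma)$ consists of a set $S$ of finitary type constructors and a set $\Sigma$ of term constructors. Each $o\in\Sigma$ has an arity
$$(\Delta_i\vdash s_i)_{i<k}\to s,\qquad k<\kappa,$$
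whose types are $S$-terms in finitely many type variables. Assigning elements of an $S$-algebra to these variables gives an *instance* of $o$.

A *model* $R$ consists of the following data.

1. An $S$-algebra $T_R$ of types.
2. A preordered set $R(X)_t$ for each $T_R$-context $X$ and type $t$, with a term $x\in R(X)_t$ for each variable $x$ of type $t$.
3. For each type-preserving map $\sigma:X\to R(Y)$, maps $R(X)_t\to R(Y)_t$, written $m\mapsto m[\sigma]$. They are monotone in both $m$ and $\sigma$, and satisfy
$$x[\sigma]=\sigma(x),\qquad m[\mathrm{id}]=m,\qquad m[\sigma][\tau]=m[\sigma[\tau]].$$
4. For each instance of a constructor, monotone maps $o:\prod_i R(X+\Delta_i)_{s_i}\to R(X)_s$ satisfying
$$o(m_i)_i[\sigma]=o(m_i[\sigma^{\Delta_i}])_i.$$

Here $\sigma^B:X+B\to R(Y+B)$ is the weakening of $\sigma$ on $X$ and the identity on $B$. We write $m\langle r\rangle$ for substitution along a renaming $r$.

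A *morphism* $f:R\to R'$ is an $S$-homomorphism $T_R\to T_{R'}$ together with monotone maps $R(X)_t\to R'(fX)_{ft}$ that preserve variables, substitution and constructors. This defines a category $\mathcal M$. For $\kappa=\aleph_0$ it is the category of models of [1], written using $\mathrm{Set}^T\simeq\mathrm{Set}/T$.

### Limits and κ-ary parts

Small limits exist in $\mathcal M$. The types of $\lim R_i$ are $\lim T_{R_i}$, with projections $p_i$, and
$$(\lim R_i)(X)_t=\lim_i R_i(p_iX)_{p_it}.$$
All the structure, including the preorder, is componentwise.

A *submodel* is given by a subalgebra of types and by sets of terms closed under variables, substitution and constructors. It carries the induced preorders. Equalizers, and intersections of submodels, are submodels.

Let $R_\kappa$ have the types of $R$ and the terms $m\langle r\rangle$ with $m\in R(\Gamma)_t$ and $r:\Gamma\to X$. By regularity, fewer than $\kappa$ such terms in a context $X$ can be written with a common injective $r$. Likewise, fewer than $\kappa$ such terms in contexts $X+\Delta_i$ can be written as $m_i\langle r+\Delta_i\rangle$.

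Hence every substitution and every constructor application among these terms is a renaming of one in short contexts:
$$m\langle r\rangle[\sigma]=m[\tau]\langle r'\rangle,\qquad o(m_i\langle r+\Delta_i\rangle)_i=o(m_i)_i\langle r\rangle. \tag{1}$$
In the first formula, $\tau:\Gamma\to R(\Delta)$ and $r'$ are chosen so that $\sigma(r(x))=\tau(x)\langle r'\rangle$.

It follows that $R_\kappa$ is a submodel. Call $R$ *$\kappa$-ary* if $R_\kappa=R$; for $\kappa=\aleph_0$ we say *finitary*. The model $R_\kappa$ is $\kappa$-ary, and every morphism from a $\kappa$-ary model to $R$ factors through it.

### Modules and rules

Let $\mathcal K$ be a category with a functor $E\mapsto|E|$ to $\mathcal M$. A *module* $V$ on $\mathcal K$ consists of:

* preordered sets $V_E(X)$, for objects $E$ and $T_{|E|}$-contexts $X$;
* monotone maps $v\mapsto v[\sigma]$, for substitutions $\sigma$ of $|E|$, satisfying the last two laws in item 3;
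* monotone maps $f:V_E(X)\to V_{E'}(fX)$, functorial in $f:E\to E'$, with $f(v[\sigma])=f(v)[f\sigma]$.

A module is *discrete* if all its preorders are equality. Modules on $\mathcal M$ pull back to $\mathcal K$.

A *rule with codomain $V$* is a family of sets $A_E(X)\subseteq V_E(X)^2$ that is stable under substitutions and morphisms. An object $E$ *satisfies* the rule if $a\le b$ for all $X$ and all $(a,b)\in A_E(X)$.

This agrees with [1]. An inequation $\alpha\le\gamma:U\to V$ gives the image of $(\alpha,\gamma)$. Conversely, $A$ is a discrete module with two projections to $V$. A module with type parameters, called "of degree $n$" in [1], is replaced by its disjoint union over those parameters. This does not affect satisfaction.

There are three basic codomains.

* $\mathrm{Ty}_R(X)=T_R$, discrete, expresses equations between types.
* $\mathrm{Tm}_R(X)=\coprod_tR(X)_t$ expresses reductions.
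* $\mathrm{Eq}$, the discrete version of $\mathrm{Tm}$, expresses equations between terms.

The *elementary* codomains are the modules $\coprod_{\vec t}\prod_iR(X+\Delta_i(\vec t))_{s_i(\vec t)}$.

**Definition.** Let $V$ be a module on $\mathcal M$. A family of morphisms $f_j:P\to R_j$ is *$V$-reflecting* if, for all $X$ and all $a,b\in V_P(X)$,
$$(\forall j:\ f_ja\le f_jb)\ \Longrightarrow\ a\le b.$$
The module $V$ is **separated** if, for every nonempty small diagram $(R_i)$ in $\mathcal M$, the projections $(\lim R_i)_\kappa\to R_i$ form a $V$-reflecting family.

By the description of limits, Ty, Tm and Eq are separated. So are all elementary modules and their discrete versions. It is immediate from the definition that constant modules are separated. Separation is also preserved by products, disjoint unions, reversal of the preorder, and passage to submodules with the induced preorder.

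### The criterion

**Theorem A.** *For a module $V$ on $\mathcal M$, the following are equivalent.*

1. *$V$ is separated.*
2. *Over every signature extending $(S,\Sigma)$, every set of rules with codomains among $V$, Ty, Tm and Eq that has a model has an initial model, and that model is $\kappa$-ary.*
3. *For every $\kappa$-ary model $L$ and all $a,b\in V_L(X)$, the class of morphisms $f:L\to R$ with $fa\le fb$ is either empty or consists exactly of the morphisms that factor through a single epimorphism $L\to L'$ with $L'$ $\kappa$-ary.*

Theorem B shows that any number of separated codomains can be used together. To state it we need derivations.

### Derivations

A *layer* on $\mathcal K$ consists of a discrete module $J$ of *judgements* and a set of *inference rules*.

An inference rule $\rho$ has a discrete module $U$ of metavariables, a set $\Pi$ of premises, and a set $B_p$ of bound variables for each $p\in\Pi$. To each $u\in U_E(X)$ it assigns typings that make the $B_p$ into contexts $B_p(u)$, and judgements
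$$\mathrm{pre}_p(u)\in J_E(X+B_p(u)),\qquad \mathrm{con}(u)\in J_E(X).$$
These assignments commute with morphisms and satisfy
$$B_p(u[\sigma])=B_p(u),\qquad \mathrm{pre}_p(u[\sigma])=\mathrm{pre}_p(u)[\sigma^{B_p(u)}],\qquad \mathrm{con}(u[\sigma])=\mathrm{con}(u)[\sigma].$$

A *model of the layer* is an object $E$ of $\mathcal K$ with:

* sets $D(X)$ of *derivations*, carrying a substitution action;
* maps $\partial:D(X)\to J_E(X)$ that commute with substitution;
* a derivation $\rho(u,(d_p))\in D(X)$ over $\mathrm{con}(u)$ whenever each $d_p\in D(X+B_p(u))$ lies over $\mathrm{pre}_p(u)$, such that
$$\rho(u,(d_p))[\sigma]=\rho\bigl(u[\sigma],(d_p[\sigma^{B_p(u)}])\bigr). \tag{2}$$

A morphism is a morphism $f$ of $\mathcal K$ with maps $D(X)\to D'(fX)$ that preserve all this structure. Two derivations are *parallel* if they have the same image under $\partial$. An *equation between derivations* is a rule whose codomain is the discrete module $D$ and whose pairs are parallel.

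Put $\lambda=(\kappa+|S|+|\Sigma|)^{<\kappa}$. By regularity, $\lambda^{<\kappa}=\lambda$.

**Theorem B.** *Let $\mathcal K_0=\mathcal M$. For $i<N$, let $\mathcal K_{i+1}$ be obtained from $\mathcal K_i$ by one of the following steps.*

* **(R)** *Take the full subcategory defined by any class of rules on $\mathcal K_i$ whose codomains are pulled back from separated modules on $\mathcal M$.*
* **(D)** *Take the category of models of any layer on $\mathcal K_i$.*
* **(E)** *Take the full subcategory defined by any class of equations between derivations of the layers already added.*

*If $\mathcal K_N$ is nonempty, it has an initial object. The underlying model of this object is $\kappa$-ary, with at most $\lambda$ types and at most $\lambda$ terms in short contexts.*

*Moreover, $\mathcal K_N$ is nonempty if every codomain used in a step (R) has one-element values at the terminal model. This holds for Ty, Tm, Eq, and the elementary modules and their discrete versions.*

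## 3. Subinitial models are small

A *short term* of a model $P$ is an element of some $P(\Gamma)_t$, tagged with its *sort* $(\Gamma,t)$. A *fact* of $P$ is a true statement about short terms of one of the forms
$$m=x,\qquad m=m'[\tau],\qquad m=o(m_i)_i,\qquad m\le m'.$$
Here $x$ is a variable, $\tau$ is a substitution between short contexts, and $o$ is an instance of a constructor. Each fact involves fewer than $\kappa$ terms.

Facts need not determine a $\kappa$-ary model, because two terms may become related only when variables of many types are present. For $W\subseteq T_P$ and $m,m'\in P(\Gamma)_t$, we therefore write $m\le_Wm'$ if the inequality holds after weakening to $\Gamma+W$. Define $m=_Wm'$ in the same way.

Suppose $r:\Gamma\to X$ is injective, and let $W$ be the set of types of the variables outside its image. There are renamings in both directions between $X$ and $\Gamma+W$ that commute with the maps from $\Gamma$. Hence
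$$m\langle r\rangle\le m'\langle r\rangle\iff m\le_Wm',\qquad\text{and likewise for }=. \tag{3}$$

**Lemma 1.** *Let $P$ be $\kappa$-ary and $g:T_P\to T_R$ a homomorphism. Let $h$ be a family of functions $P(\Gamma)_t\to R(g\Gamma)_{gt}$. Then $(g,h)$ extends to a morphism $P\to R$ if and only if $h$ preserves all facts and, for every $W$, takes $\le_W$ to $\le_{g[W]}$ and $=_W$ to $=_{g[W]}$. The extension is unique.*

*Proof.* Necessity follows from (3). An extension must satisfy
$$f(m\langle r\rangle)=h(m)\langle r\rangle,$$
which proves uniqueness. We use this formula as a definition.

Suppose $m\langle r\rangle=m'\langle r'\rangle$. Both $r$ and $r'$ factor through one injective renaming with short domain. Since $h$ preserves variables and substitution, it commutes with renamings between short contexts. We may therefore assume that $r=r'$ is injective.

Applying (3) in $P$, then the hypothesis, then (3) in $R$ gives $h(m)\langle r\rangle=h(m')\langle r\rangle$. So $f$ is well defined. The same argument with $\le$ shows that $f$ is monotone.

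Every variable is a renaming of a variable in a short context, so $f$ preserves variables. By (1), it preserves substitution and constructors. ∎

Call an object *subinitial* if it has at most one morphism to each object.

**Lemma 2.** *A $\kappa$-ary subinitial model $P$ has at most $\lambda$ types and at most $\lambda$ short terms. Up to isomorphism, there is only a set of such models.*

*Proof.* **Step 1: types.** Let $T=T_P$, and let $T_0\subseteq T$ be the subalgebra generated by the empty set. Make $T\times\{0,1\}$ an $S$-algebra by
$$c((t_1,e_1),\dots,(t_k,e_k))=(c(\vec t),e),$$
where $e=1$ exactly when $c(\vec t)\notin T_0$ and some $e_i=1$.

The projection $\pi$ to $T$ is a homomorphism with two homomorphic sections. One is $t\mapsto(t,0)$. The other sends $t$ to $(t,0)$ if $t\in T_0$ and to $(t,1)$ otherwise. The second is a homomorphism because $c(\vec t)\notin T_0$ implies that some $t_i\notin T_0$.

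The formula $(\pi^*P)(X)_t=P(\pi X)_{\pi t}$ defines a model with types $T\times\{0,1\}$. Each section, together with the identity on terms, is a morphism $P\to\pi^*P$. Since $P$ is subinitial, the sections agree. Thus $T=T_0$ and $|T|\le\lambda$. There are consequently at most $\lambda$ sorts and at most $\lambda$ instances of constructors.

**Step 2: few terms are pinned.** Let $\mathcal D$ be the set of all sets of fewer than $\kappa$ facts of $P$. A *test map* is a sort-preserving function from the short terms of $P$ to themselves. It *respects* $F\in\mathcal D$ if it sends each fact in $F$ to a true statement. Say that $F$ *pins* $m$ if every test map that respects $F$ fixes $m$.

Given $(F,m)$, number the terms occurring in it, without repetition, by an ordinal less than $\kappa$, starting with $m$. Its *shape* consists of the sorts of these terms and the statements of $F$ with numbers in place of terms. There are at most $\lambda^{<\kappa}=\lambda$ shapes.

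Suppose $F$ pins $m$, and $(F',m')$ has the same shape as $(F,m)$. Send each numbered term of the first pair to the corresponding term of the second, and fix all other terms. This test map respects $F$, so $m=m'$. Hence at most $\lambda$ terms are pinned.

**Step 3: every short term is pinned.** Suppose $m_0$ is not. For each $F\in\mathcal D$, choose a test map $h_F$ that respects $F$ and moves $m_0$. We construct two different morphisms out of $P$.

Say that a property of $F$ holds *eventually* if it holds for all $F$ containing some fixed $F_0\in\mathcal D$. By regularity, a conjunction of fewer than $\kappa$ such properties holds eventually.

Let $P^{\mathcal D}$ be the model with types $T$, terms $\prod_{F\in\mathcal D}P(X)_t$, and componentwise structure. Put $P'=(P^{\mathcal D})_\kappa$. For $n,n'\in P'(X)_t$, define $n\preceq n'$ to mean:

> for every short $\Delta$ and every $\sigma:X\to P'(\Delta)$, eventually $n[\sigma]_F\le n'[\sigma]_F$.

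Define $n\approx n'$ in the same way with equality. Then $\approx$ is an equivalence relation, and $\preceq$ is a preorder containing both $\approx$ and the preorder of $P'$. If $X$ is short, the two relations are just eventual inequality and eventual equality: take $\sigma=\mathrm{id}$ for one direction, and substitute componentwise for the other.

Both relations are compatible with constructors. This follows from the law in item 4, because each $\Delta+\Delta_i$ is short and there are fewer than $\kappa$ arguments.

Both are also compatible with substitution. Let $n\preceq n'$, let $\theta(x)\preceq\theta'(x)$ for all $x$, and let $\sigma$ be a substitution into a short context. Then eventually
$$n[\theta[\sigma]]_F\ \le\ n'[\theta[\sigma]]_F\ \le\ n'[\theta'[\sigma]]_F.$$
The first inequality uses $n\preceq n'$. For the second, $n'$ is a renaming of a short term, so only fewer than $\kappa$ of the eventual inequalities $\theta(x)[\sigma]_F\le\theta'(x)[\sigma]_F$ are needed. The argument for $\approx$ is identical.

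Thus $P^*=P'/{\approx}$, preordered by $\preceq$, is a model. The diagonal gives a morphism $\delta:P\to P^*$.

For a short term $m$, let $h(m)$ be the class of $(h_F(m))_F$. Every fact eventually belongs to $F$, so $h$ preserves all facts.

We check the remaining condition of Lemma 1. Let $m\le_Wm'$ in $P(\Gamma)_t$, and let $\sigma:\Gamma+W\to P'(\Delta)$. Any component of $\sigma$ supplies an element of $P(\Delta)_w$ for each $w\in W$. Substituting these for the variables of $W$ gives
$$m\langle\mathrm{inl}\rangle\le m'\langle\mathrm{inl}\rangle\quad\text{in }P(\Gamma+\Delta)_t.$$
This statement is expressed by fewer than $\kappa$ facts. So eventually
$$h_F(m)\langle\mathrm{inl}\rangle\le h_F(m')\langle\mathrm{inl}\rangle.$$
Now substitute $\sigma_F$ on $\Gamma$ and the identity on $\Delta$. Eventually
$$h_F(m)[\sigma_F|_\Gamma]\le h_F(m')[\sigma_F|_\Gamma].$$
As $\sigma$ was arbitrary, $h(m)\le_Wh(m')$ in $P^*$. The same argument applies to $=_W$.

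By Lemma 1, $(\mathrm{id}_T,h)$ extends to a morphism $P\to P^*$. It differs from $\delta$ at $m_0$, since every $h_F$ moves $m_0$. This contradicts subinitiality.

**Step 4: counting models.** By Lemma 1, a $\kappa$-ary model is determined up to isomorphism by its algebra of types, its short terms, its facts, and the relations $\le_W$ and $=_W$. With at most $\lambda$ types and short terms, there is only a set of possibilities. ∎

## 4. A generic model for any class

Call a family of morphisms *reflecting* if it is $V$-reflecting for every separated $V$.

**Proposition 3.** *For every nonempty class $\mathcal C$ of models, there is a $\kappa$-ary subinitial model $I$ with a reflecting family of morphisms $(I\to R)_{R\in\mathcal C}$.*

*Proof.* Given any model $R$, consider the $\kappa$-ary submodels $P_j\subseteq R$ whose inclusion is reflecting. They form a set, since each is determined by its types and short terms. The set contains $R_\kappa$, by separation applied to the diagram consisting of $R$ alone. Put
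$$R^\flat=\Bigl(\bigcap_jP_j\Bigr)_\kappa.$$

*The inclusion $R^\flat\to R$ is reflecting.* Let $V$ be separated, and suppose that $a,b\in V_{R^\flat}(X)$ have ordered images in $R$. Then they have ordered images in each $P_j$. The intersection is the limit of the diagram of inclusions $P_j\to R$, so separation gives $a\le b$. Thus $R^\flat$ is the least of the $P_j$.

*The model $R^\flat$ is subinitial.* Let $f,g:R^\flat\to R'$, and let $P\subseteq R^\flat$ be the $\kappa$-ary part of their equalizer. Elements of $V_P(X)$ with ordered images in $R^\flat$ also have ordered images in $R'$. Separation for the equalizer diagram therefore shows that $P\to R^\flat$ is reflecting. Hence so is $P\to R$. By minimality, $P=R^\flat$, and so $f=g$.

By Lemma 2, there is a nonempty set-indexed family $(R_j)$ in $\mathcal C$ such that every $R^\flat$ with $R\in\mathcal C$ is isomorphic to some $R_j^\flat$. Put
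$$G=\prod_jR_j^\flat,\qquad I=G^\flat.$$
Then $I$ is $\kappa$-ary and subinitial. It maps to every $R\in\mathcal C$, through $I\to R_j^\flat\cong R^\flat\to R$.

Finally, let $V$ be separated, and suppose that $a,b\in V_I(X)$ have ordered images in every $R_j$. Their images are then ordered in every $R_j^\flat$, hence in $G_\kappa$ by separation, and hence in $G$ by monotonicity. Since $I\to G$ is reflecting, $a\le b$. ∎

## 5. Proof of Theorem B

Assume that $\mathcal K_N$ is nonempty. For $E\in\mathcal K_N$, let $E_i$ be its image in $\mathcal K_i$. Apply Proposition 3 to the class of all the $E_0$, obtaining a model $I$.

We construct objects $Q_i\in\mathcal K_i$ and morphisms $q^E:Q_i\to E_i$, for all $E\in\mathcal K_N$, with these properties:

* **(a)** $Q_i$ is subinitial in $\mathcal K_i$.
* **(b)** $|Q_i|=I$, and each $q^E$ lies over the morphism $I\to E_0$.
* **(c)** In each layer added so far, parallel derivations of $Q_i$ that are identified by every $q^E$ are equal.

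Start with $Q_0=I$.

**Step (R).** Let $(a,b)$ be a pair at $Q_i$ of one of the rules. By stability, $(q^Ea,q^Eb)$ is a pair of that rule at $E_i$. Since $E_i$ satisfies the rule, $q^Ea\le q^Eb$. By (b) and Proposition 3, $a\le b$. So $Q_i$ belongs to $\mathcal K_{i+1}$, and we take $Q_{i+1}=Q_i$.

**Step (E).** The same argument works, using (c) in place of Proposition 3.

**Step (D).** Define sets $\mathrm{Tr}(X)$ of well-founded trees inductively. If $u\in U_{Q_i}(X)$, and each $d_p\in\mathrm{Tr}(X+B_p(u))$ lies over $\mathrm{pre}_p(u)$, then the formal expression $\rho(u,(d_p))$ is a tree in $\mathrm{Tr}(X)$ over $\mathrm{con}(u)$.

Each $\mathrm{Tr}(X)$ is a set. Only a set of contexts can be reached from $X$ by finitely many extensions of this form, so the labels and branchings of its trees range over a set.

Define substitution on trees recursively by (2). The action laws follow by induction from $\mathrm{id}^B=\mathrm{id}$ and $(\sigma[\tau])^B=\sigma^B[\tau^B]$. Thus $(Q_i,\mathrm{Tr})$ is a model of the layer.

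For each $E\in\mathcal K_N$, define a map to the derivations of $E_{i+1}$ by recursion:
$$\varphi_E\bigl(\rho(u,(d_p))\bigr)=\rho\bigl(q^Eu,(\varphi_Ed_p)\bigr).$$
Induction shows that this is well defined, satisfies $\partial\varphi_E=q^E\partial$, and commutes with substitution.

Put $d\sim d'$ if $d$ and $d'$ are parallel and $\varphi_Ed=\varphi_Ed'$ for every $E$. This equivalence relation is compatible with substitution and with the inference rules, since $\partial$ and all the $\varphi_E$ are. So
$$Q_{i+1}=(Q_i,\mathrm{Tr}/{\sim})$$
is a model of the layer, and each $(q^E,\varphi_E)$ induces a morphism $Q_{i+1}\to E_{i+1}$.

Properties (b) and (c) hold by construction. For (a), two morphisms out of $Q_{i+1}$ with the same target agree on $Q_i$. They then agree on the class of every tree, by induction on the tree.

At the end, $Q_N$ is subinitial and maps to every object of $\mathcal K_N$. It is therefore initial. The size bounds come from Lemma 2.

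For the last assertion, start with the terminal model. At each step (D), take $D=J$, $\partial=\mathrm{id}$ and $\rho(u,(d_p))=\mathrm{con}(u)$. Parallel derivations are then equal, so all the equations of steps (E) hold. The rules of steps (R) hold because their codomains have one-element values. ∎

## 6. Proof of Theorem A

**(1) ⇒ (2).** The forgetful functor from the models of a larger signature preserves limits and $\kappa$-ary parts. So $V$ remains separated. Apply Theorem B with a single step (R).

**(2) ⇒ (3).** Given $L$, $a$ and $b$, extend the signature as follows. Add a type constant $\underline t$ for each $t\in T_L$. For each short term $m\in L(\Gamma)_t$, add a constructor $\underline m$ that binds nothing. Its result type is $\underline t$, and it has one argument of type $\underline s$ for each variable of type $s$ in $\Gamma$.

In a model $R$, the new type constants amount to a function $g:T_L\to T_R$. Applying $\underline m$ to the variables of $g\Gamma$ gives a term $h(m)\in R(g\Gamma)_{gt}$. This term determines the constructor, by the formula $\underline m(\tau)=h(m)[\tau]$. Conversely, any choice of $h(m)$ defines by this formula a monotone operation that commutes with substitution.

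So the models of the extended signature are the triples $(R,g,h)$ with $g$ and $h$ arbitrary. Their morphisms are the morphisms of $\mathcal M$ that commute with $g$ and $h$.

Impose the rules consisting of all substitution instances of the following pairs.

* At every triple, take the Ty-pairs $(g(c(\vec t)),\,c(g\vec t))$ for $c\in S$.
* At triples where $g$ is a homomorphism, take the Eq-pairs and Tm-pairs that state the conditions of Lemma 1. Each condition is one equation or inequality between two terms of $R$.
* At triples where $(g,h)$ extends to a morphism $\ell:L\to R$, take the $V$-pair $(\ell a,\ell b)$.

These families are rules. A morphism of triples preserves the two side conditions, and sends each listed pair to a substitution instance of the corresponding pair.

By Lemma 1, the models of these rules are the morphisms $\ell:L\to R$ with $\ell a\le\ell b$. Their morphisms are the commuting triangles under $L$.

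If there is such a model, (2) gives an initial one $u:L\to L'$ with $L'$ $\kappa$-ary. Every $\ell$ with $\ell a\le\ell b$ factors through $u$. Conversely, every composite $fu$ satisfies the inequality, by monotonicity. If $fu=f'u$, then $f$ and $f'$ are both morphisms from the initial object to $fu$, so $f=f'$. Hence $u$ is an epimorphism.

**(3) ⇒ (1).** Let $L=(\lim R_i)_\kappa$ for a nonempty diagram, with projections $p_i$. Suppose $p_ia\le p_ib$ for all $i$. The class in (3) is then nonempty. So there is an epimorphism $u:L\to L'$ with $L'$ $\kappa$-ary, $ua\le ub$, and factorizations $p_i=v_iu$.

Since $u$ is an epimorphism, the $v_i$ form a cone. Since $L'$ is $\kappa$-ary, the induced morphism to $\lim R_i$ factors as a morphism $v:L'\to L$. We have $p_ivu=p_i$ for all $i$, so $vu=\mathrm{id}$. Therefore $a=vua\le vub=b$. ∎

## 7. Consequences

**The earlier theorems.** Take $\kappa=\aleph_0$. The main theorem of [1] is Theorem B for one step (R) with elementary codomains.

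For the untyped results, take one type constant. Impose the Ty-rule that all types are equal, and the Eq-rule consisting of all pairs $(m,m')$ with $m\le m'$. The resulting category is equivalent to that of monads on sets with an action of $\Sigma$.

A further step (R) imposes equations with codomain $\Theta^{(n)}$. This gives [3, Theorem 32] with no hypothesis on the domains. It also gives the existence theorem of [2]: an action of a quotient $\Psi$ of $\Sigma$ is an action of $\Sigma$ that equalizes the kernel pair of $\Sigma\to\Psi$.

A step (D) with $J_R=R\times R$ then gives the reduction signatures of [4] over these signatures. Conclusions in extended contexts reduce to our format through the adjunction $(-)\times R\dashv(-)'$ of [2], where $M'(X)=M(X+1)$.

**Reductions forming categories.** Start from any signature, and make the preorders discrete with the Eq-rule above. Take as judgements the pairs $m\to m'$ of terms of the same type. Add inference rules for:

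* identities and composition;
* applying each constructor to derivations;
* substituting a derivation for one variable in a derivation;
* each generating reduction, such as $\beta$.

Impose by (E) the category axioms and the functoriality of constructors and of one-variable substitution. Require also that substituting an identity derivation agrees with substituting its term. Further equations, such as naturality of $\beta$, may be added.

In a model, each $R(X)_t$ is now a category. Theorem B gives an initial model, and hence a recursion principle for type-changing translations that act as functors on reductions.

One can continue. Another layer gives cells between reductions. Another step (R) can identify any two terms that are isomorphic in the category of reductions.

## 8. Examples and sharpness

Below, $\iota$ is a type constant, and rules are closed under substitution.

**Example 1: the initial model need not be a quotient of the syntax.** Take one unary constructor $s$ on $\iota$. Let $V_R(X)=\{0,1\}$ with $1\not\le0$, and put $0\le1$ exactly when $s(x)$ is invertible in the substitution monoid $R(\{x\})_\iota$.

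Inverses are unique and are preserved by morphisms. So inverses in all the $R_i$ of a diagram form a short term of the limit, and $V$ is separated.

The rule $0\le1$ has the initial model whose terms are $s^k(x)$ for $k\in\mathbb Z$. The syntax of the signature contains only those with $k\ge0$.

**Example 2: a simple codomain that fails.** Let $V$ be the discrete module of unordered pairs of terms. Take four constants of type $\iota$ and the rule $\{a,b\}=\{c,d\}$. It has a model with $a\ne c$ and a model with $a\ne d$. A model mapping to both would have $a\notin\{c,d\}$. So there is no initial model.

**Example 3: closure of the class of models under limits and κ-ary parts is not enough.** Take $S=\{\iota,s\}$ with $s$ unary. Take two constants $e_t,e'_t$ of type $\iota$, each with a type parameter $t$.

Write $t\lhd W$ for $e_t\le_We'_t$. By (3), this relation is preserved by morphisms and is computed componentwise in limits. It is unchanged on passing to $\kappa$-ary parts. Consider these conditions:

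1. If $t\in W$, then $t\lhd W$.
2. If $t\lhd W$, and $w\lhd W'$ for all $w\in W$, then $t\lhd W'$.
3. If $t\lhd\{u\}$ and $u\lhd\{t\}$, then $t=u$.
4. For every $W$, there is a $u$ with $u\lhd W$ and $w\lhd\{u\}$ for all $w\in W$.

The first three are rules with codomain Tm or Ty. The fourth is a rule with codomain $\mathcal P(T_R)\times\{0,1\}$, whose only nontrivial inequalities are $(W,0)\le(W,1)$ when such a $u$ exists.

Together, the conditions say that $T_R$ is a complete lattice in which $t\lhd W$ means $t\le\bigvee W$. Morphisms between such models preserve joins. The class is therefore closed under limits and $\kappa$-ary parts.

For an ordinal $\alpha$, take the types $\alpha+1$, with $\iota=0$ and $s(\beta)=\min(\beta+1,\alpha)$. Let the terms be the variables and the constants. Let the only nontrivial inequalities in a context $X$ be $e_t\le e'_t$, for $t$ at most the supremum of the types in $X$. A substitution cannot lower this supremum, since all terms of nonzero type are variables. So this is a model, and it satisfies the four conditions.

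The image of the types of an initial model would be closed under joins and under $s$, and so would be all of $\alpha+1$. This cannot hold for every $\alpha$.

**Example 4: the κ-ary part cannot be dropped from the definition of separation.** Take the Boolean operations on $\iota$. Call a model *complete* if it satisfies the Boolean identities and, for every set $Z$ of variables of type $\iota$, has a term $j_Z\in R(Z)_\iota$ with
$$z\sqsubseteq j_Z\quad(z\in Z),\qquad j_Z[z\mapsto z\wedge y]\sqsubseteq y.$$
Here $\sqsubseteq$ is the Boolean order and $y$ is fresh.

If $j'_Z$ is another such term, substituting it for $y$ gives $j_Z\sqsubseteq j'_Z$. So $j_Z$ is unique. Completeness thus passes along morphisms and to limits.

Let $V=\{0,1\}$ as in Example 1, now with $0\le1$ exactly at complete models. Every nonempty limit cone is $V$-reflecting. Nevertheless, the rule $0\le1$ has no initial model.

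To see this, let $B$ be a complete Boolean algebra. The assignment $X\mapsto B^{B^X}$ is a discrete complete model, in which $j_Z$ is the join. Let $f$ be a morphism to it from a complete model $I$, and let $e:\omega\to B$. Then
$$\{f(m)(e):m\in I(\omega)_\iota\}$$
is a complete subalgebra of $B$ containing the image of $e$. An initial model would therefore bound the size of all countably generated complete Boolean algebras. By the theorem of Gaifman and Hales [13], these have arbitrarily large cardinality.

## References

1. B. Ahrens, *Initial semantics for reduction rules*, Log. Methods Comput. Sci. 15(1:28), 2019. arXiv:1212.5668.
2. B. Ahrens, A. Hirschowitz, A. Lafont, M. Maggesi, *Presentable signatures and initial semantics*, Log. Methods Comput. Sci. 17(2:17), 2021. arXiv:1805.03740.
3. B. Ahrens, A. Hirschowitz, A. Lafont, M. Maggesi, *Modular specification of monads through higher-order presentations*, FSCD 2019. arXiv:1903.00922.
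4. B. Ahrens, A. Hirschowitz, A. Lafont, M. Maggesi, *Reduction monads and their signatures*, Proc. ACM Program. Lang. 4 (POPL), 2020. arXiv:1911.06391.
5. A. Hirschowitz, T. Hirschowitz, A. Lafont, *Modules over monads and operational semantics (expanded version)*, Log. Methods Comput. Sci. 18(3:3), 2022. arXiv:2012.06530.
6. M. Fiore, C.-K. Hur, *Second-order equational logic*, CSL 2010.
7. T. Hirschowitz, *Cartesian closed 2-categories and permutation equivalence in higher-order rewriting*, Log. Methods Comput. Sci. 9(3), 2013.
8. B. Ahrens, A. Lafont, T. Lamiaux, *2-Functoriality of initial semantics, and applications*, 2025. arXiv:2503.10863.
9. T. Lamiaux, B. Ahrens, *A unified framework for initial semantics*, 2025. arXiv:2502.10811.
10. J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
11. J. Isbell, *Epimorphisms and dominions*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.
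12. P. Bacsich, *Model theory of epimorphisms*, Canad. Math. Bull. 17, 1974.
13. H. Gaifman, *Infinite Boolean polynomials I*, and A. Hales, *On the non-existence of free complete Boolean algebras*, both in Fund. Math. 54, 1964.
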